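# The Schur–Horn theorem for commuting tuples and normal operators in semifinite factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arveson and Kadison described the diagonals of a positive trace-class operator by majorization. We determine exactly for which commuting tuples of positive trace-class operators in a semifinite factor their theorem holds. The joint spectrum must lie on a line, or else the factor must be of type II and the tuple must have pure point spectrum. We also prove the multivariable carpenter conjecture of Massey and Ravichandran, characterize the diagonals of the closed unitary orbit of every normal operator in a II₁ factor, and prove an exact Schur–Horn theorem for noncommuting tuples.

## 1. Introduction

Let $M$ be a semifinite factor with separable predual and trace $\tau$. Let $A\subset M$ be a maximal abelian subalgebra (masa) on which $\tau$ is semifinite, and let $E:M\to A$ be the trace-preserving conditional expectation.

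A *tuple* is an $n$-tuple of self-adjoint elements of $M$. The maps $E$ and $\tau$, and unitary conjugation, act coordinatewise. A commuting tuple $x$ has a joint spectrum $\sigma(x)\subset\mathbb R^n$ and a *distribution* $\nu_x(B)=\tau(1_B(x))$. We identify normal operators with commuting pairs.

Let $x$ be a commuting tuple of positive trace-class operators. Write $\mathcal O(x)$ for the set of tuples that are trace-norm limits of unitary conjugates of $x$. For a trace-class tuple $a$ in $A$, write $a\prec x$ if
$$\tau(f(a))\le\tau(f(x))\quad\text{for every convex } f:\mathbb R^n\to\mathbb R\text{ with } f(0)=0 .$$
For $n=1$ and $M=B(H)$, this is the usual system of partial-sum inequalities for a positive sequence, with equality of traces. We study the identity
$$E(\mathcal O(x))=\{a : a\prec x\}.\tag{SH}$$
If $\tau(1)<\infty$, positivity can be arranged by translation, so we do not require it.

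### Previous results

**One operator.** For $n=1$ and $M=B(H)$, (SH) is the main theorem of Arveson and Kadison [AK, Theorem 4.1]. Kaftal–Weiss [KW] and Loreaux–Weiss [LW] extended it to positive compact operators. Bownik and Jasper [BJ] have now characterized the diagonals of all compact self-adjoint operators, and of noncompact ones up to a kernel problem. Zhao [Zh] also treats these kernel problems. In type II factors, Ravichandran [Ra] proved (SH) for $n=1$, answering the question posed in [AK].

**Several operators.** (SH) fails for normal $3\times3$ matrices [AS, Ar]. In II₁ factors the best results are those of Massey and Ravichandran [MR]; see also Kennedy and Skoufranis [KS]. The following is shown in [MR].

- A tuple $a\prec x$ is a diagonal of $x$ if *both* $a$ and $x$ have finite spectrum, and in some further cases for special masas.
- In general, (SH) holds after taking the norm closure of the left side.
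- (SH) itself fails for a particular 4-tuple.

They state the multivariable carpenter theorem as a conjecture [MR, Conjecture 9], and note that the obstructions to (SH) are not understood [MR, Remark 13].

### New results

**Theorem A.** *Let $x$ be a commuting tuple of positive trace-class operators in $M$. Then* (SH) *holds if and only if*

1. *$\sigma(x)$ is contained in a line, or*
2. *$M$ is of type II and $\nu_x$ is purely atomic.*

Case 1 amounts to the theorems of Horn, Arveson–Kadison and Ravichandran. Case 2, in which $a$ is unrestricted, is new, as is the assertion that no other case occurs in any semifinite factor. For example, (SH) fails for a Haar unitary, whatever the masa.

**Theorem B.** *Let $M$ be of type II. If $a_1,\dots,a_m\in A$ are positive with sum $1$, there are orthogonal projections $p_j$ with sum $1$ and $E(p_j)=a_j$. Any finitely many positive contractions in $A$ are the expectations of commuting projections.*

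Theorem B needs no separability assumption, so it proves the Massey–Ravichandran conjecture in full.

For compactly supported finite measures, write $\mu\prec\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for all convex $f$. Write $\mu\prec_*\nu$ if there are positive measures, possibly zero, with
$$\mu=\rho+\mu',\qquad \nu=\rho+\nu',\qquad \mu'\prec\beta\prec\nu',\qquad\beta\text{ purely atomic}.$$
The next theorem gives the replacement for (SH) for an arbitrary normal operator.

**Theorem C.** *Let $M$ be of type II₁ with $\tau(1)=1$. Let $x\in M$ be normal and let $a\in A$. Then $a\in E(\mathcal O(x))$ if and only if there exist*

- *a von Neumann algebra $A\subset N\subset M$, with central decomposition $(N,\tau)=\int^\oplus(N_\xi,\tau_\xi)\,d\xi$, where $\tau_\xi(1)=1$, and*
- *a measurable family of probability measures $\nu_\xi$ with $\int\nu_\xi\,d\xi=\nu_x$,*

*such that for almost every $\xi$ one of the following holds:*

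1. *$N_\xi$ is of type II₁ and $\nu_{a_\xi}\prec_*\nu_\xi$;*
2. *$N_\xi$ is of type I$_k$ and $\nu_{a_\xi}\prec\nu_\xi=\frac1k\sum_{i=1}^k\delta_{\lambda_i}$, with the $\lambda_i$ collinear.*

*If $A$ is a generator masa of $L(\mathbb F_2)$, then $a\in E(\mathcal O(x))$ if and only if $\nu_a\prec_*\nu_x$.*

Thus $\prec_*$ is exactly the condition on planar distributions that suffices for every masa.

**Theorem D.** *Let $M$ be of type II₁ with $\tau(1)=1$. Let $x$ be any tuple, commuting or not, and put $\mathcal D(x)=\{E(u^*xu):u\text{ unitary}\}$. If $a$ lies in the weak\* closure of $\mathcal D(x)$, then*
$$ta+(1-t)\tau(x)\in\mathcal D(x)\qquad(0\le t<1).$$

In particular, $\mathcal D(x)$ is star-shaped, and its norm and weak\* closures agree. For commuting $x$, Theorem D applies to every $a\prec x$, by [MR, Theorem 7].

Throughout, $|\rho|$ denotes the total mass of a measure $\rho$. Corners of $M$ carry the restriction of $\tau$.

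## 2. A lifting theorem

In this section $M$ is any II₁ factor and $A$ is any masa. A *partition* of a projection is a finite or countable orthogonal family of projections with that sum. A tuple $x$ has *mean $c\in\mathbb R^n$ on $p$* if $\tau(px)=\tau(p)c$.

We use the following theorem of Wen, Fang and Yao, stated here for the factor $pMp$.

**Theorem 2.1** ([WFY, Theorem 3.1]). *For a nonzero projection $p$ and a finite set $F\subset M$, there is a finite partition $(r_l)$ of $p$ such that $r_lzr_l=\frac{\tau(pz)}{\tau(p)}r_l$ for all $l$ and all $z\in F$.*

It has two consequences.

**(S) Splitting.** Given finitely or countably many $\theta_i\ge0$ with sum $1$, there is a partition $(p^i)$ of $p$ with $\tau(p^iz)=\theta_i\tau(pz)$ for all $z\in F\cup\{1\}$. To see this, divide each $r_l$ in the proportions $\theta_i$.

**(K) Constant diagonals.** If $q\in A$ is a nonzero projection and $F\subset qMq$ is finite, there is a unitary $w\in qMq$ with $E(w^*zw)=\frac{\tau(z)}{\tau(q)}q$ for all $z\in F$. To see this, take $p=q$ and choose $w$ so that every $w^*r_lw$ lies in $A$. This is possible because $A$ is diffuse.

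**Lemma 2.2.** *Let $q\in A$ be a nonzero projection. Let $r_1,\dots,r_m$ be projections of trace $\tau(q)$ on which $x$ has means $c_1,\dots,c_m$. Then there are partial isometries $v_j$ with*
$$v_j^*v_j=q,\qquad v_jv_j^*=r_j,\qquad E(v_j^*xv_k)=\delta_{jk}c_jq .$$

*Proof.* Start with any $v_j$ having these initial and final projections. By (K), after replacing every $v_j$ by $v_jw$, all coordinates of all $E(v_j^*xv_k)$ are scalar multiples of $q$.

Choose a unitary $\zeta\in Aq$ with $\tau(\zeta^k)=0$ for $k\ne0$, and replace $v_j$ by $v_j\zeta^j$. Now $\tau(v_j^*xv_k)=\delta_{jk}\tau(q)c_j$. A second application of (K) finishes the proof. ∎

**Theorem 2.3.** *Let $x$ be any tuple, with means $c_1,\dots,c_m$ on a partition $p_1,\dots,p_m$ of $1$. Let $t_j\in A$ be positive, with $\sum t_j=1$ and $\tau(t_j)=\tau(p_j)$. Then $E(u^*xu)=\sum_jt_jc_j$ for some unitary $u$.*

*Proof.* Put $a=\sum t_jc_j$. As in [Ra], we obtain the diagonal exactly on successive corners. The point is to find a condition that the remaining corner inherits.

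A *block of length $m$* is a family $(p_j,c_j,t_j)_{j=1}^m$ with the following properties:

- the $p_j$ are orthogonal projections, and $x$ has mean $c_j$ on $p_j$;
- the $t_j\in A$ are positive, with $\tau(t_j)=\tau(p_j)$;
- $e=\sum t_j$ is a nonzero projection, and $\sum t_jc_j=ae$.

Call $e$ the *base* and $P=\sum p_j$ the *top* of the block. The block is *balanced* if $t_j\ge e/(2m)$ for all $j$. The hypothesis provides a block with $e=P=1$.

**Step 1.** *Every block can be replaced by countably many balanced blocks, of no greater length, whose bases partition $e$ and whose tops partition $P$.*

Use the joint spectral projections of the $t_j$ to partition $e$ into nonzero projections $e'\in A$ with the following property. For some $\varepsilon>0$ depending on $e'$, each $t_je'$ either is zero, or is at least $\varepsilon e'$ and has oscillation at most $\varepsilon/(2m)$ on $e'$. By (S), split each $p_j$ into pieces with traces $\tau(t_je')$ and mean $c_j$. Discard the zero terms.

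It therefore suffices to treat a block for which
$$\theta_j:=\tau(t_j)/\tau(e)\ge\varepsilon,\qquad \|t_j-\theta_je\|\le\varepsilon/(2m).$$
Put $s_{ij}=\theta_i+\varepsilon(\delta_{ij}-1/m)\ge0$. Then $\sum_is_{ij}=1$ and $\sum_js_{ij}=m\theta_i$. By (S), split $p_i$ into projections $p_{ij}$ of trace $s_{ij}\tau(e)/m$ and mean $c_i$. Set
$$p_j'=\sum_ip_{ij},\qquad c_j'=\sum_is_{ij}c_i,\qquad t_j'=\frac em+\frac{t_j-\theta_je}{\varepsilon}.$$
Then $x$ has mean $c_j'$ on $p_j'$, and
$$\tau(p'_j)=\tau(t'_j)=\tau(e)/m,\qquad t'_j\ge e/(2m),\qquad \sum_j t'_j=e.$$
Also $\sum_js_{ij}t_j'=t_i$, so $\sum t_j'c_j'=ae$. This is a balanced block.

**Step 2.** *Given a balanced block of length $m$, there is a partial isometry $v$ such that $q=v^*v$ lies in $Ae$ and*
$$\tau(q)=\frac{\tau(e)}{4m},\qquad vv^*\le P,\qquad E(v^*xv)=aq.$$
*Moreover, there is a block of length $m+1$ with base $e-q$ and top $P-vv^*$.*

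Choose a projection $q\in Ae$ of trace $\gamma=\tau(e)/(4m)$. Since $\tau(p_j)\ge2\gamma$, (S) gives $r_j\le p_j$ of trace $\gamma$ and mean $c_j$. Take $v_j$ from Lemma 2.2 and put
$$v=\sum_jv_jt_j^{1/2}.$$
Then $v^*v=q$ and $E(v^*xv)=\sum t_jc_jq=aq$.

Let $R=\sum r_j-vv^*$, which is a projection, and let $\sigma_j=\gamma-\tau(t_jq)\in[0,\gamma]$. Then
$$\tau(R)=\sum\sigma_j,\qquad \tau(Rx)=\sum\sigma_jc_j .\tag{2.1}$$
Put $e'=e-q$ and, for $j\le m$,
$$p'_j=p_j-r_j,\qquad c'_j=c_j,\qquad t_j'=\Big(t_j-\frac{\sigma_j}{\tau(e')}\Big)e'.$$
Put $p'_{m+1}=R$ and $t'_{m+1}=\frac{\tau(R)}{\tau(e')}e'$. Let $c'_{m+1}$ be the mean of $x$ on $R$, chosen arbitrarily if $R=0$.

For $j\le m$ we have $t_j'\ge0$, because $\sigma_j/\tau(e')\le1/(4m-1)\le1/(2m)$. We also have $\tau(t_j')=\tau(p_j)-\gamma=\tau(p'_j)$. By (2.1), $\sum t_j'=e'$ and $\sum t_j'c_j'=ae'$. This proves Step 2.

**Step 3.** Apply Steps 1 and 2 to all current blocks, and repeat. After $k$ rounds every block has length at most $m+k$. The bases then have total trace at most
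$$\tau(1)\prod_{i=0}^{k-1}\Big(1-\frac1{4(m+i)}\Big),$$
which tends to $0$.

Hence the initial projections of the partial isometries $v$ produced along the way form a partition of $1$ in $A$. Their final projections are orthogonal. So $u=\sum v$ is an isometry, and it is unitary because $M$ is finite. For each initial projection $q=v^*v$ we have $qE(u^*xu)=E(v^*xv)=aq$. ∎

**Proof of Theorem B.** By partitioning $1$ into finite projections of $A$, we may assume that $M$ is of type II₁. Choose a partition $(p_j)$ of $1$ with $\tau(p_j)=\tau(a_j)$. Apply Theorem 2.3 with $x=(p_1,\dots,p_m)$ and $t_j=a_j$. The means $c_j$ are the standard basis vectors, so $E(u^*p_ju)=a_j$.

Given positive contractions $b_1,\dots,b_n\in A$, apply this to the elements
$$a_S=\prod_{i\in S}b_i\prod_{i\notin S}(1-b_i),\qquad S\subset\{1,\dots,n\}.$$
We obtain orthogonal projections $p_S$ with $E(p_S)=a_S$. The projections $\sum_{S\ni i}p_S$ commute and have expectations $b_i$. ∎

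## 3. Sufficiency in Theorem A

We return to the setting of Section 1. Let $x$ be a commuting tuple of positive trace-class operators, and write $s(z)=z_1+\dots+z_n$. The following lemma is standard.

**Lemma 3.1.** *$\mathcal O(x)$ consists of the positive commuting tuples $y$ with $\nu_y=\nu_x$ off the origin. If $\tau(1)<\infty$, this means $\nu_y=\nu_x$.*

*Proof.* A tuple $y\in\mathcal O(x)$ is positive and commuting, and $\tau(P(y))=\tau(P(x))$ for every polynomial $P$ with $P(0)=0$. So the compactly supported finite measures $s\nu_y$ and $s\nu_x$ have the same moments, and are equal.

Conversely, divide $\sigma(x)\cap\{s>\varepsilon\}$ into finitely many Borel sets of diameter at most $\delta$. The corresponding spectral projections of $x$ and $y$ have equal finite traces, so one unitary $u$ matches them all. Then
$$\|u^*x_ju-y_j\|_1\le\delta\,\nu_x(s>\varepsilon)+2\int_{s\le\varepsilon}s\,d\nu_x.$$
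Choose first $\varepsilon$ and then $\delta$ small. ∎

A convex function $f$ is a supremum of countably many affine functions. Hence $f(E(y))\le E(f(y))$ for every commuting tuple $y$. So the inclusion $\subset$ in (SH) always holds.

Write $A=L^\infty(\Omega,d\omega)$, with $\tau$ given by integration. A *kernel* is a measurable family $(\eta_\omega)$ of probability measures on a fixed compact set $Q\subset\mathbb R^n$. Its *barycentre* is the tuple $\omega\mapsto\int z\,d\eta_\omega(z)$ in $A$. Its *total* is the measure $\int\eta_\omega\,d\omega$.

For finite measures, the next lemma is Strassen's theorem [St]: if $\mu\prec\nu$, there is a Borel family of probability measures $\kappa_z$ with barycentre $z$ and $\int\kappa_z\,d\mu(z)=\nu$.

**Lemma 3.2.** *If $a\prec x$, there is a kernel on $Q=\sigma(x)\cup\{0\}$ with barycentre $a$ whose total equals $\nu_x$ off the origin. If $\tau(1)<\infty$, its total is $\nu_x$.*

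*Proof.* Let $\nu$ be the restriction of $\nu_x$ to $Q\setminus\{0\}$. Kernels correspond to unital positive maps $C(Q)\to A$. Those whose total is at most $\nu$ off the origin form a nonempty convex set, compact in the point-weak\* topology. Their barycentres therefore form a weak\* compact convex set $\mathcal C$.

Suppose $a\notin\mathcal C$. Then there is an integrable $g:\Omega\to\mathbb R^n$ with
$$\sup_{b\in\mathcal C}\int\langle g,b\rangle<\int\langle g,a\rangle.$$
Since $\mathcal C\cup\{a\}$ is bounded, we may take $g=\sum_{k=1}^rg_k1_{\Omega_k}$, where the sets $\Omega_k$ are disjoint and have measures $m_k\in(0,\infty)$.

Consider families of finite positive measures $\rho_k$ with $\sum\rho_k\le\nu$. Let $S$ be the supremum of $\sum_k\int\langle g_k,z\rangle\,d\rho_k$ under the further constraints $|\rho_k|\le m_k$. Each family satisfying these constraints gives an admissible kernel, namely
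$$\rho_k/m_k+(1-|\rho_k|/m_k)\delta_0\ \text{ on }\Omega_k,\qquad \delta_0\ \text{ elsewhere}.$$
So $S<\int\langle g,a\rangle$.

The $r$ mass constraints hold strictly when all $\rho_k=0$. Lagrange duality therefore gives $\lambda_k\ge0$ with
$$S=\sum\lambda_km_k+\sup_{\sum\rho_k\le\nu}\sum_k\int(\langle g_k,z\rangle-\lambda_k)\,d\rho_k=\sum\lambda_km_k+\int f\,d\nu,$$
where $f(z)=\max\{0,\max_k(\langle g_k,z\rangle-\lambda_k)\}$. This function is convex and $f(0)=0$. Hence
$$\int\langle g,a\rangle\le\sum\lambda_km_k+\tau(f(a))\le S,$$
a contradiction.

So $a\in\mathcal C$. Finally, $\tau(s(a))=\tau(s(x))<\infty$ and $s>0$ on $Q\setminus\{0\}$. This forces the total to equal $\nu$ off the origin. If $\tau(1)<\infty$, comparing total masses gives equality at the origin too. ∎

**Tilting.** Let $\rho$ be a probability measure on $Q$ that is not a point mass. Let $b$ be its barycentre and $L$ its *hull*, meaning the affine hull of its support. Its covariance operator $C$ is invertible on $L-b$. For $c\in L$, put
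$$d\rho^{c}(z)=\big(1+\langle C^{-1}(c-b),z-b\rangle\big)\,d\rho(z).$$
This signed measure has mass $1$ and barycentre $c$. It depends affinely on $c$, and $\rho^b=\rho$. It is a probability measure equivalent to $\rho$ whenever
$$\|C^{-1}\|\,|c-b|\operatorname{diam}Q<1.\tag{3.1}$$

Call a kernel *tame* if there is a countable family of affine subspaces such that almost every $\eta_\omega$ either is a point mass or has its hull in that family.

**Proposition 3.3.** *Let $M$ be of type II, and let $\eta$ be a tame kernel with barycentre $a$ and total $\nu$. Then there is a commuting tuple $y$ with $E(y)=a$ and $\nu_y=\nu$.*

*Proof.* On the set where $\eta_\omega$ is a point mass, take $y=a$.

In each subspace $L$ of the countable family, fix a countable dense set. Suppose $\eta_\omega$ has hull $L$, of dimension $d\ge1$. By (3.1), $a(\omega)$ lies in a nondegenerate simplex with vertices $c_0,\dots,c_d$ in that dense set, such that every $\eta_\omega^{c_j}$ is positive. These conditions are measurable in $\omega$. So the rest of $\Omega$ is a countable disjoint union of sets $F$ of finite measure, on each of which one simplex works.

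Fix such a set $F$, with projection $q$. Let $t_j(\omega)$ be the barycentric coordinates of $a(\omega)$, and put
$$\nu_j=\int_Ft_j(\omega)\,\eta_\omega^{c_j}\,d\omega .$$
Then $\nu_j$ has mass $\tau(t_j)$ and first moment $\tau(t_j)c_j$. Since tilting is affine, $\sum_j\nu_j=\int_F\eta_\omega\,d\omega$.

As $A$ is diffuse, we can choose a partition $(p_j)$ of $q$ in $A$ with $\tau(p_j)=\tau(t_j)$, and a tuple $x'$ in $Aq$ with distribution $\nu_j$ on $p_j$. Theorem 2.3, applied in $qMq$, gives a unitary conjugate of $x'$ with expectation $aq$. Let $y$ be the direct sum of all these tuples. ∎

**Proof of sufficiency in Theorem A.** Let $a\prec x$. Note that $0\in\sigma(x)$ if $\tau(1)=\infty$.

Suppose $M$ is of type II, and take $\eta$ from Lemma 3.2. If $\sigma(x)$ lies on a line, then so does almost every $\eta_\omega$, and $\eta$ is tame. If $\nu_x$ is purely atomic, then almost every $\eta_\omega$ is carried by one fixed countable set. Its hull is spanned by at most $n+1$ points of that set, so again $\eta$ is tame. Proposition 3.3 and Lemma 3.1 give $a\in E(\mathcal O(x))$.

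Suppose $M$ is of type I and $\sigma(x)$ lies on a line. Write $x=w+hv$, with $w,v\in\mathbb R^n$, $v\neq0$, and $h$ a positive trace-class operator. We take $w=0$ if $\tau(1)=\infty$. Testing $a\prec x$ with the distance to the line shows that $a=w+bv$, and then $b\prec h$. Now apply Horn's theorem or [AK, Theorem 4.1]. ∎

We record the link with $\prec_*$ for use in Section 5.

**Lemma 3.4.** *Let $\tau(1)<\infty$. A tame kernel with barycentre $a$ and total $\nu$ exists if and only if $\nu_a\prec_*\nu$.*

*Proof.* Given a tame kernel, let $\rho$ be the distribution of $a$ on the set where the kernel is a point mass. Let $\beta$ be the sum of the measures $\sum_j\tau(t_j)\delta_{c_j}$ over the sets $F$ in the proof of Proposition 3.3. Jensen's inequality gives $\nu_a-\rho\prec\beta\prec\nu-\rho$.

Conversely, let $\rho,\mu',\beta,\nu'$ be as in the definition of $\prec_*$, and let $b_i$ be the atoms of $\beta$. Strassen's theorem gives probability measures $\kappa_z$ with barycentre $z$ and $\int\kappa_z\,d\mu'=\beta$. It also gives probability measures $\theta_i$ with barycentre $b_i$ and $\sum\beta(\{b_i\})\theta_i=\nu'$. With $w=d\rho/d\nu_a$ and $z=a(\omega)$, put
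$$\eta_\omega=w(z)\delta_z+(1-w(z))\sum_i\kappa_z(\{b_i\})\,\theta_i .$$
This kernel has barycentre $a$ and total $\nu$. If $w(z)=1$, then $\eta_\omega$ is a point mass. Otherwise its hull is that of the last sum, since this sum has barycentre $z$. That hull is spanned by finitely many of the hulls of the $\theta_i$. So $\eta$ is tame. ∎

## 4. Necessity in Theorem A

Let $h$ be self-adjoint and let $q$ be a finite projection. The identity $\tau(h_+)-\tau(qh)=\tau((1-q)h_+)+\tau(qh_-)$ shows that
$$\tau(qh)=\tau(h_+)\quad\Longrightarrow\quad 1_{(0,\infty)}(h)\le q\le1_{[0,\infty)}(h).\tag{4.1}$$

Let $\Lambda=(\ell_1,\dots,\ell_n)$ be an affine bijection of $\mathbb R^n$. A *cut along $\Lambda$* of a finite measure $\rho$ is a decomposition $\rho=\rho_0+\rho_1$ into positive measures such that $\Lambda\le0$ holds $\rho_0$-a.e. and $\Lambda\ge0$ holds $\rho_1$-a.e. Here $\mathbb R^n$ carries the lexicographic order.

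**Lemma 4.1.** *Let $\tau(1)<\infty$, let $y$ be a commuting tuple, and let $\nu_y=\rho_0+\rho_1$ be a cut. Suppose a projection $q$ satisfies $\tau(q)=|\rho_1|$ and $\tau(qy)=\int z\,d\rho_1$. Then $q$ commutes with $y$, and $y$ has distribution $\rho_1$ on $q$ and $\rho_0$ on $1-q$.*

*Proof.* For $h=\ell_1(y)$ we have $\tau(qh)=\int\ell_1\,d\rho_1=\tau(h_+)$. By (4.1), $q=1_{(0,\infty)}(h)+q'$ with $q'\le e=1_{\{0\}}(h)$.

In $eMe$, the projection $q'$ satisfies the hypotheses for the restrictions of $\rho_0$ and $\rho_1$ to $\{\ell_1=0\}$. Repeat the argument with $\ell_2,\dots,\ell_n$. We find that $q$ is the sum of $1_{\{\Lambda>0\}}(y)$ and a subprojection of the joint eigenprojection $1_{\{\Lambda=0\}}(y)$. The conclusions follow. ∎

**Lemma 4.2.** *Let $\nu$ be a compactly supported finite measure that is neither purely atomic nor carried by a line. Then there are nonzero, mutually singular measures $\alpha,\beta$ with $\alpha+\beta\le\nu$ and the following property. Any nonzero positive measures $\alpha'\le\alpha$ and $\beta'\le\beta$ can both be cut into halves of equal mass along a common $\Lambda$.*

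*Proof.* Let $\nu_c\ne0$ be the nonatomic part of $\nu$. For almost every linear map $\pi:\mathbb R^n\to\mathbb R^2$, the measure $\pi_*\nu$ is not carried by a line. By Fubini's theorem, almost every $\pi$ also satisfies $(\nu_c\otimes\nu_c)\{\pi z=\pi z'\}=0$, so that $\pi_*\nu_c$ is nonatomic. Fix such a map $\pi$.

*Case 1: $\pi_*\nu_c$ vanishes on all lines.* Let $\alpha,\beta$ be the restrictions of $\nu_c$ to two disjoint sets of positive measure. The ham sandwich theorem gives a line $\{\ell=0\}$ that bisects both $\pi_*\alpha'$ and $\pi_*\beta'$. Take any $\Lambda$ with $\ell_1=\ell\circ\pi$.

*Case 2: $\pi_*\nu_c(L)>0$ for some line $L$.* Some open half-plane $H$ bounded by $L$ has $\pi_*\nu(H)>0$. Let $\alpha=\nu_c|_{\pi^{-1}L}$ and $\beta=\nu|_{\pi^{-1}H}$.

Choose a median $p\in L$ of the nonatomic measure $\pi_*\alpha'$. Each point of $H$ is seen from $p$ at an angle strictly between $0^\circ$ and $180^\circ$ from $L$. Choose a median of this angle under $\pi_*\beta'$. The corresponding line $\{\ell=0\}$ through $p$ is $\pi_*\alpha'$-null and bisects $\pi_*\alpha'$. Each of its open sides carries at most half of $\pi_*\beta'$.

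Complete $\ell_1=\ell\circ\pi$ to affine coordinates $\Lambda$. Choose the constant terms of $\ell_2,\dots,\ell_n$ successively, as quantiles on the set where the previous coordinates vanish, so that each of $\{\Lambda>0\}$ and $\{\Lambda<0\}$ carries at most half of $\beta'$. Dividing the mass at the point $\Lambda^{-1}(0)$ then bisects $\beta'$ exactly. ∎

**Proof of necessity in Theorem A.** Assume that neither condition of the theorem holds.

**Type II₁.** We combine repeated bisection, familiar from localization in convex geometry [LS], with an idea from the example in [MR]: an operator commuting with generators of $A$ is its own diagonal.

Write $\nu_x=\alpha+\beta+\gamma$, with $\alpha,\beta$ from Lemma 4.2. Recursively define measures $\alpha_w,\beta_w,\gamma_w$, indexed by finite binary words, starting from $\alpha,\beta,\gamma$ at the empty word. At the word $w$, cut all three measures along a common $\Lambda_w$, bisecting $\alpha_w$ and $\beta_w$, and index the parts by $w0$ and $w1$. Put $\nu_w=\alpha_w+\beta_w+\gamma_w$. Then $\nu_w=\nu_{w0}+\nu_{w1}$ is a cut.

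Let $\Delta=\{0,1\}^{\mathbb N}$, with cylinder sets $[w]$ and fair coin-tossing measure $\lambda$. By the Riesz representation theorem, there is a measure $P$ on $\Delta\times\sigma(x)$ with $P([w]\times B)=\nu_w(B)$. In the same way, the $\alpha_w$ and $\beta_w$ define measures $P_\alpha,P_\beta\le P$. Their first marginals are $|\alpha|\lambda$ and $|\beta|\lambda$.

Let $\kappa$ be the first marginal of $P$, and let $\Delta_0$ be the complement of its set of atoms. Since $\lambda$ is nonatomic, both $P_\alpha$ and $P_\beta$ are carried by $\Delta_0\times\sigma(x)$. Let $b(\xi)$ be the conditional mean of $z$ given $\xi\in\Delta$ under $P$.

The algebra $A$ is diffuse and has separable predual. So there is a normal unital trace-preserving embedding $\iota:L^\infty(\Delta,\kappa)\to A$ that maps $L^\infty(\Delta_0,\kappa)$ **onto** $Aq$, where $q=\iota(1_{\Delta_0})$. Put $a=\iota(b)$. By Jensen's inequality, $a\prec x$.

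Suppose $y\in\mathcal O(x)$ and $E(y)=a$. The projections $q_w=\iota(1_{[w]})$ satisfy
$$\tau(q_w)=|\nu_w|,\qquad\tau(q_wy)=\tau(q_wa)=\int z\,d\nu_w.$$
By Lemma 4.1 and induction on the length of $w$, each $q_w$ commutes with $y$, and $y$ has distribution $\nu_w$ on $q_w$. Therefore $y$ commutes with the range of $\iota$, and
$$\tau(\iota(\varphi)g(y))=\int\varphi(\xi)g(z)\,dP$$
for all bounded Borel functions $\varphi,g$.

Since $Aq$ is maximal abelian in $qMq$, we get $yq=E(y)q=aq$. Hence
$$\int_{\Delta_0\times\sigma(x)}|z-b(\xi)|^2\,dP=0 .$$
So $z=b(\xi)$ almost everywhere for both $P_\alpha$ and $P_\beta$. This gives $\alpha/|\alpha|=b_*\lambda=\beta/|\beta|$, contradicting mutual singularity.

**Type I$_N$, $N<\infty$.** We use induction on $N\ge3$. The case $N=3$ is the classical example; see [Ar]. Let the entries of $a$ be the midpoints of the sides of the triangle of joint eigenvalues. By uniqueness of barycentric coordinates, a realization would give a unitary matrix with $|u_{ij}|^2=(1-\delta_{ij})/2$. Two rows of such a matrix cannot be orthogonal.

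For $N>3$, choose three affinely independent extreme points of $\operatorname{conv}\sigma(x)$, and a fourth entry of the eigenvalue list. The fourth entry lies off the line through some two of the three points. Delete one copy of the remaining point $v$. The shortened list is not collinear, so it majorizes some unrealizable diagonal $a'$.

Now $(a',v)\prec x$. In any realization of $(a',v)$, extremality of $v$ makes the last basis vector a joint eigenvector. Removing this vector would realize $a'$, which is impossible.

**Infinite trace.** In type I, let $\tau$ be the usual trace. Let $\nu$ be the restriction of $\nu_x$ to the complement of the origin. Define a finite measure $\nu'$ as follows.

(a) If $\nu$ is not carried by a line, let $\nu'=\nu|_{\{s>\varepsilon\}}$, with $\varepsilon>0$ small.

(b) If $\nu$ is carried by a line, that line misses $0$, since $\sigma(x)$ is not collinear. So $\nu$ is finite. Let $\nu'=\nu+\delta_0$.

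In both cases $\nu'$ is not carried by a line, and in type II it is not purely atomic. Choose a projection $q\in A$ of trace $|\nu'|$. The finite cases give a tuple $a'$ in $Aq$, with distribution majorized by $\nu'$, that is not the expectation of any commuting tuple in $qMq$ with distribution $\nu'$.

In case (a), choose $a''$ in $A(1-q)$ with distribution $\nu-\nu'$ off the origin. In case (b), put $a''=0$. Then $a=a'+a''\prec x$. Suppose $a=E(y)$ with $y\in\mathcal O(x)$.

In case (a), $\tau(q(s(y)-\varepsilon))=\tau((s(y)-\varepsilon)_+)$. By (4.1) and equality of traces, $q=1_{\{s>\varepsilon\}}(y)$. In case (b), positivity and $\tau((1-q)y)=0$ give $y=qyq$.

In either case $yq$ is a commuting tuple in $qMq$ with distribution $\nu'$ and expectation $a'$. This is a contradiction. ∎

## 5. Normal operators

Let $M$ be of type II₁, let $y=(y_1,y_2)$ be a commuting pair, and put $a=E(y)$. The *kernel of $y$* is the kernel $\eta$ on $Q=\sigma(y)$ defined by $E(g(y))(\omega)=\int g\,d\eta_\omega$. It has barycentre $a$ and total $\nu_y$. For $\varphi_i\in A$ and bounded Borel functions $g_i$, expanding the square gives
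$$\Big\|\sum_i\varphi_ig_i(y)\Big\|_2^2=\iint\Big|\sum_i\varphi_i(\omega)g_i(z)\Big|^2d\eta_\omega(z)\,d\omega.\tag{5.1}$$
Write $q_F$ for the projection of a measurable set $F\subset\Omega$.

Call a projection $q\in A$ *flat* if there are self-adjoint $c_1,c_2,d\in Aq$, all commuting with $y$, such that
$$c_1^2+c_2^2=q,\qquad c_1y_1+c_2y_2=d.$$
A flat projection commutes with $y$. Orthogonal sums of flat projections are flat.

**Proposition 5.1.** *There is a flat projection $q$ such that the corner $1-q$ carries a tame kernel whose barycentre is $a(1-q)$ and whose total is the distribution of $y$ on $1-q$.*

*Proof.* Let $q$ be the sum of a maximal orthogonal family of nonzero flat projections, and pass to the corner $1-q$. We may thus assume that no nonzero projection is flat.

If $\eta_\omega$ is a point mass on $F$, then $q_Fy=q_Fa$ by (5.1). Then $q_F$ is flat, with $c_1=q_F$, $c_2=0$ and $d=a_1q_F$. So almost no $\eta_\omega$ is a point mass.

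Among all kernels with barycentre $a$ and total $\nu_y$, choose $\eta^*$ maximizing the integral of the dimension of the hull. The maximum is attained by $\sum_{k\ge1}2^{-k}\eta^{(k)}$, for any maximizing sequence $\eta^{(k)}$. After averaging with $\eta$, we may assume $\eta^*\ge\eta/2$.

Let $L(\omega)$ be the hull of $\eta^*_\omega$. It is a line or the whole plane. Let $G$ be the set where it is a line. Only countably many lines occur with positive measure. Let $T\subset G$ be the set where $L(\omega)$ is none of these lines. We shall show that $q_T$ is flat. It then follows that $T$ is null and $\eta^*$ is tame.

For $\omega\in G$, write
$$L(\omega)=\{z:\langle c(\omega),z\rangle=d(\omega)\},\qquad c=(\cos\vartheta,\sin\vartheta),\quad0\le\vartheta<\pi.$$
Extend $c$ and $d$ by zero off $G$. Since $\eta\le2\eta^*$, (5.1) gives
$$c_1y_1+c_2y_2=d=y_1c_1+y_2c_2.\tag{5.2}$$

**Step 1: $q_Gyq_G$ commutes with $c$ and $d$, and hence with $q_T$.**

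On $L^2(q_GMq_G)$, let $c_j,d$ act by left multiplication, and let $c_j',d'$ be the corresponding right multiplications. These are commuting self-adjoint operators. Consider the vectors $Y_k=q_Gy_kq_G$ and $Y_{jk}=q_Gy_jy_kq_G=Y_{kj}$, and write $\hat d$ for $d$ regarded as a vector. By (5.2),
$$\sum_jc_jY_j=\sum_jc_j'Y_j=\hat d,\qquad \sum_j(c_j-c_j')Y_{jk}=(d-d')Y_k .$$

Let $\Pi$ be the joint spectral projection of the set $\{c\ne c'\}$. Since $\Pi\hat d=0$, the first two equations give $(c_1c_2'-c_2c_1')\Pi Y_k=0$. By the normalization of $c$, this determinant is nonzero wherever $c\ne c'$. So $\Pi Y_k=0$, which says that $Y_k$ commutes with $c$. Applying $1-\Pi$ to the last equation now gives $(d-d')Y_k=0$.

**Step 2: $q_Ty(1-q_G)=0$.**

Partition $\Omega\setminus G$, up to a null set, into countably many sets $F$ of positive measure with the following property. For some $\varepsilon>0$, the covariance of $\eta_\omega^*$ is at least $\varepsilon I$ on $F$, and the oscillation of $a$ on $F$ is less than $\varepsilon/(4\operatorname{diam}Q)$.

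Fix such a set $F$, and put
$$\rho=\frac1{\tau(q_F)}\int_F\eta_\omega^*\,d\omega,\qquad K=\operatorname{conv}\operatorname{supp}\rho .$$
The covariance of $\rho$ is at least $\varepsilon I$, so $K$ has nonempty interior.

*Claim: for almost every $\omega\in T$, the measure $\eta_\omega|_K$ is carried by at most one point.*

Suppose this fails on a set $T'\subset T$ of positive measure. For $\omega\in T'$, let $w(\omega)>0$ be the mass and $b(\omega)$ the barycentre of $\eta_\omega|_K$. Then $b(\omega)$ is relatively interior to a nondegenerate segment in $K\cap L(\omega)$. If $b(\omega)\in\partial K$, then $L(\omega)$ contains an edge of $K$. A planar convex body has only countably many edges. By the definition of $T$, it follows that $b(\omega)\in\operatorname{int}K$ almost everywhere on $T'$.

Shrinking $T'$, we may assume that $b(\omega)$ lies in the interior of one fixed triangle with vertices in $\operatorname{int}K$. Each vertex is the barycentre of a probability measure with bounded density with respect to $\rho$, because such barycentres form a convex dense subset of $K$. Mix these three measures using the barycentric coordinates of $b(\omega)$. This gives probability measures $\theta_\omega\le C\rho$, with $C$ constant, that have barycentre $b(\omega)$ and two-dimensional hull.

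The signed measure $\sigma_\omega=w(\omega)\theta_\omega-\eta_\omega|_K$ has zero mass and zero first moment. For small $\delta\in(0,\tfrac12]$,
$$\tilde\rho=\rho-\frac{\delta}{\tau(q_F)}\int_{T'}\sigma_\omega\,d\omega\ \ge\ \rho/2 .$$
So $\tilde\rho$ is a probability measure with the same barycentre as $\rho$ and with covariance at least $\varepsilon I/2$. Define a new kernel by
$$\eta^*_\omega+\delta\sigma_\omega\ \text{ on }T',\qquad\tilde\rho^{\,a(\omega)}\ \text{ on }F,\qquad\eta_\omega^*\ \text{ elsewhere}.$$
It is positive, by $\eta^*\ge\eta/2$ and (3.1), and it has barycentre $a$. Its total is $\nu_y$, because tilting is affine and the barycentre of $\tilde\rho$ is the mean of $a$ on $F$. Its hull is two-dimensional on $F\cup T'$. This contradicts the maximality of $\eta^*$ and proves the claim.

By the claim and (5.1), there is a pair $\varphi$ in $Aq_T$ with $q_Ty1_K(y)=\varphi\,q_T1_K(y)$. Also $q_F\le1_K(y)$, since $\eta_\omega(K)=1$ almost everywhere on $F$. Multiplying on the right by $q_F$ gives $q_Tyq_F=\varphi\,q_Tq_F=0$. Summing over $F$ proves Step 2.

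By Steps 1 and 2, the elements $q_T$, $cq_T$ and $dq_T$ commute with $y$. By (5.2), $q_T$ is flat. ∎

**Proof of Theorem C.** Whenever $A\subset N\subset M$, the centre of $N$ lies in $A$. Hence $A=\int^\oplus A_\xi\,d\xi$, with $A_\xi$ a masa of $N_\xi$ for almost every $\xi$, and $E|_N=\int^\oplus E_\xi\,d\xi$. See [KR, Chapter 14] for direct integrals.

*Necessity.* Let $a=E(y)$ with $y\in\mathcal O(x)$. Take $q$ from Proposition 5.1, with its coefficients $c_1,c_2,d$, and put
$$N=\big(\{c_1,c_2,d\}'\cap qMq\big)\oplus(1-q)M(1-q).$$
This algebra contains $A$ and $y$. Let $\nu_\xi$ be the distribution of $y_\xi$. Then $\int\nu_\xi\,d\xi=\nu_x$ and $\nu_{a_\xi}\prec\nu_\xi$.

On the fibres under $q$, the central elements $c_1,c_2,d$ are scalars, so $\nu_\xi$ is carried by a line. For a type I fibre, this gives condition 2. For a type II₁ fibre, the kernel of $y_\xi$ is tame, so condition 1 holds by Lemma 3.4. The fibre $(1-q)M(1-q)$ satisfies condition 1 by Proposition 5.1 and Lemma 3.4.

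*Sufficiency.* For almost every $\xi$ there is a normal $y_\xi\in N_\xi$ with distribution $\nu_\xi$ and $E_\xi(y_\xi)=a_\xi$. Under condition 1, this follows from Lemma 3.4 and Proposition 3.3. Under condition 2, it is Horn's theorem. Moreover, $\|y_\xi\|\le\|x\|$ almost everywhere.

Choose measurable fields $b_i(\xi)$ that are weakly dense in the unit ball of $A_\xi$. The requirements on $Y=y_\xi$ are
$$Y\in N_\xi,\quad YY^*=Y^*Y,\quad\tau_\xi(Y^kY^{*l})=\int z^k\bar z^l\,d\nu_\xi,\quad\tau_\xi\big((Y-a_\xi)b_i(\xi)\big)=0 .$$
These are countably many Borel conditions on $(\xi,Y)$, where $Y$ ranges over the ball of radius $\|x\|$ with the strong\* topology. Von Neumann's measurable selection theorem [KR, §14.3] gives a measurable field of solutions. Its integral $y$ is normal, with $\nu_y=\nu_x$ and $E(y)=a$.

*The generator masa.* The condition $\nu_a\prec_*\nu_x$ is sufficient for every masa: take $N=M$.

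For the converse we use Popa's theorem [Po] that every diffuse von Neumann subalgebra of a generator masa $A\subset L(\mathbb F_2)$ has relative commutant $A$. Let $a=E(y)$ with $y\in\mathcal O(x)$, and let $q$ be as in Proposition 5.1. Let $e\le q$ be the spectral projection of $(c_1,c_2,d)$ that carries the nonatomic part of its distribution.

The operator $ye$ commutes with a diffuse subalgebra of $Ae$ and with $A(1-e)$. So $ye\in A$, and the kernel of $y$ consists of point masses on $e$. On $q-e$, by (5.1), almost every $\eta_\omega$ is carried by one of countably many lines. Thus the kernel of $y$ is tame on $q$.

Joining it to the tame kernel on $1-q$, we obtain a tame kernel with barycentre $a$ and total $\nu_x$. Lemma 3.4 gives $\nu_a\prec_*\nu_x$. ∎

## 6. Noncommuting tuples

We use the Lyapunov theorem of Akemann and Anderson [AA] in the following form. If $0\le h\le1$ in a II₁ factor and $F$ is a finite subset of that factor, there is a projection $p$ with $\tau(pz)=\tau(hz)$ for all $z\in F$. Indeed, the positive contractions satisfying these equations form a weak\* compact convex set. Its extreme points are projections, because every nonzero corner is infinite-dimensional.

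**Proof of Theorem D.** If $x$ is scalar, there is nothing to prove. Otherwise, after discarding affinely dependent coordinates and making an affine change of variables, we may assume $\tau(x_i)=0$ and $\tau(x_ix_j)=\delta_{ij}$. Put
$$\theta=\frac{1-t}{n},\qquad\varepsilon=\frac{\theta^2}{n\max_i\|x_i\|}.$$

Choose a finite partition $(q_k)$ of $1$ in $A$ such that each $a_i$ is within $\varepsilon/2$ of its mean on each $q_k$. Since $a$ is in the weak\* closure of $\mathcal D(x)$, there is a unitary $u$ such that the mean $c_k$ of $x$ on $p_k=uq_ku^*$ is within $\varepsilon/2$ of the mean of $a$ on $q_k$. Then
$$b=a-\sum_kq_kc_k\quad\text{satisfies}\quad\|b_i\|\le\varepsilon,\quad\tau(b)=0 .$$
Refine each $p_k$ by Theorem 2.1, and divide $q_k$ into pieces with the same traces. This does not change $b$. So we may assume that $p_kxp_k=c_kp_k$ and $\tau(p_k)=\tau(q_k)$.

For $k=1,2,\dots$ in turn, use (S) to split $p_k=p_k^0+p_k^1+\dots+p_k^n$ in the proportions $t,\theta,\dots,\theta$. Do this with respect to the elements $x_irx_j$, where $r$ runs over all the $p_l$ and all pieces already chosen. For $1\le h\le n$ we obtain
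$$\tau(p_k^hx_ip_l^hx_j)=\begin{cases}\theta^2\,\tau(p_kx_ip_lx_j),&k\ne l,\\ \theta\,\tau(p_kx_ip_kx_j),&k=l.\end{cases}$$
The second case holds because $p_kxp_k$ is scalar on $p_k$.

Put $P_h=\sum_kp_k^h$. Then $\tau(P_h)=\theta$ and $\tau(P_hx)=0$. Since $\theta\le1$, the Gram matrix $G_h=(\tau(P_hx_iP_hx_j))_{i,j}$ satisfies $G_h\ge\theta^2I$.

Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and set
$$z_h=\sum_i(G_h^{-1}e_h)_i\,P_hx_iP_h .$$
Then $z_h$ is self-adjoint, $\tau(z_h)=0$, $\tau(z_hx)=e_h$ and $\|\varepsilon z_h\|\le1$. Apply the Lyapunov theorem to $(P_h+\varepsilon z_h)/2$ in $P_hMP_h$. It splits $P_h$ into two projections $P_h^\pm$ of trace $\theta/2$, on which $x$ has means $\pm(\varepsilon/\theta)e_h$.

Finally, apply Theorem 2.3 to the partition formed by the $p_k^0$ and the $P_h^\pm$, with respective weights
$$tq_k\qquad\text{and}\qquad\frac\theta2\Big(1\pm\frac{t\,b_h}{\varepsilon}\Big).$$
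These weights are positive, have sum $1$, and have the required traces. The resulting diagonal is $t\sum_kq_kc_k+tb=ta$. ∎
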